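\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]

\title{On Ulrich bundles on ruled varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=\P_C(\cE)$ be a ruled variety of dimension $n$ over a smooth
complex projective curve $C$. We prove that $X$ carries an Ulrich
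bundle with respect to every ample line bundle $L$. This settles the
existence problem of Eisenbud and Schreyer for all ruled varieties
over curves, in all of their embeddings. If $L$ has degree $a$ on the
fibers, the bundle can be chosen of rank at most $a^{2n^2}$,
independently of $C$ and $\cE$. We also obtain Ulrich sheaves on a
large class of complete intersections in ruled varieties, and Ulrich
bundles for every polarization on the Grassmann bundles of a semistable
bundle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent This paper is concerned with the existence of Ulrich bundles
on projective bundles over a curve. Let $X \subset \P^N$ be a
projective variety of dimension $n$, and let $S$ be the homogeneous
coordinate ring of $\P^N$. The coordinate ring of $X$ seldom has a
linear resolution over $S$. One may still hope for a sheaf $\cU$ on $X$
whose module of twisted sections has a resolution
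\begin{equation*}
0 \rightarrow S^{m_{N-n}}(-N+n) \rightarrow \cdots \rightarrow
S^{m_1}(-1) \rightarrow S^{m_0} \rightarrow
\bigoplus_t H^0(X,\cU(t)) \rightarrow 0.
\end{equation*}
By \cite[Proposition 2.1]{ES}, this amounts to the following condition
for $L=\cO_X(1)$.

\begin{definition}
Let $L$ be an ample line bundle on a projective scheme $X$ of dimension
$n$. A nonzero coherent sheaf $\cU$ on $X$ is an Ulrich sheaf on
$(X,L)$ if
\begin{equation*}
H^i(X,\cU \otimes L^{-j})=0 \quad \text{for all $i$ and all
$1 \leq j \leq n$}.
\end{equation*}
A locally free Ulrich sheaf is called an Ulrich bundle.
\end{definition}

\noindent D. Eisenbud and F.-O. Schreyer \cite{ES} used such sheaves to
compute Chow forms, and they raised the following question.

\medskip
\begin{enumerate}
\item[$(\star)$] {\bf The existence problem.} Given a projective
variety $X$ and a very ample line bundle $L$, is there an Ulrich sheaf
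on $(X,L)$?
\end{enumerate}
\medskip

\noindent The answer is positive for complete intersections in
projective space \cite{BH,HUB}, for curves and Veronese varieties
\cite{ES}, and for Grassmannians \cite{CM}. On a smooth surface it is
positive for all high multiples of a polarization \cite{CH}, and for
every very ample line bundle in positive characteristic \cite{Pine}.
Recently C. Anghel \cite{Anghel} found smooth complex surfaces for
which it is negative, and A. F. Lopez \cite{Lopez2} gave examples in
all higher dimensions. So over $\C$ the answer can depend on $L$, and
it is natural to ask for which varieties it is positive for
\emph{every} $L$.

We show that ruled varieties over curves are among them. Let $C$ be a
smooth projective curve of genus $g$, let $\cE$ be a vector bundle of
rank at least two on $C$, and let $\pi : \P_C(\cE) \rightarrow C$ be
the associated ruled variety, with tautological line bundle $H$ and
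fiber $f$. Every line bundle $L$ on $\P_C(\cE)$ lies in a numerical
class $aH+bf$. It is ample if and only if
\begin{equation*}
a \geq 1 \quad \text{and} \quad b+a\mu^-(\cE)>0,
\end{equation*}
where $\mu^-(\cE)$ is the minimal slope of $\cE$. Two general
constructions apply to these varieties.

\begin{theorem}\label{thm:known}
Let $X=\P_C(\cE)$ and let $A$ be an ample line bundle of degree one on
the fibers.
\begin{enumerate}
\item[$(1)$] {\bf (see Beauville, \cite{Beauville})} There is an Ulrich
line bundle on $(X,A)$.
\item[$(2)$] {\bf (Eisenbud--Schreyer, \cite{ES})} If $A$ is very
ample, then there is an Ulrich bundle on $(X,A^a)$ for every
$a \geq 1$.
\end{enumerate}
\end{theorem}

\noindent Theorem \ref{thm:known} reaches only classes $aH+bf$ in which
$a$ divides $b$. On ruled surfaces, M. Aprodu, L. Costa and R. M.
Mir\'o-Roig \cite{ACM} constructed Ulrich bundles of rank two for a
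wide range of other polarizations; see also \cite{Casnati,Lopez1}. The
work on projective bundles of higher dimension in \cite{FLP} and
\cite{Hochenegger} deals with polarizations of degree one on the
fibers. Our main result has no restriction on the dimension, the genus,
the bundle or the polarization.

\begin{theorem}\label{thm:main}
Let $X=\P_C(\cE)$ be a ruled variety of dimension $n \geq 2$ over a
curve of genus $g$, and let $L$ be an ample line bundle in the
numerical class of $aH+bf$.
\begin{enumerate}
\item[$(1)$] There is an Ulrich bundle of rank at most $a^{2n^2}$ on
$(X,L)$.
\item[$(2)$] If $b+a\mu^-(\cE)>2a(g-1)+1$, then there is one of rank
$a \cdot n!$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:consequences}
Let $X \subset \P^N$ be any embedding of an $n$-dimensional ruled
variety over a curve.
\begin{enumerate}
\item[$(1)$] The homogeneous coordinate ring of $X$ has a graded
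maximal Cohen--Macaulay module with a linear resolution over $S$.
\item[$(2)$] A power of the Chow form of $X$ is the determinant of a
matrix of linear forms in the Pl\"ucker coordinates.
\item[$(3)$] The cohomology tables of coherent sheaves on $X$ span the
same cone as those on $\P^n$.
\end{enumerate}
\end{corollary}

\noindent {\bf Example 1.1.} Let $\cE=\cO_C^{n-1} \oplus M$ with
$\deg M>0$. Then $aH+bf$ is ample for all $a,b \geq 1$. If $a \geq 2$
and $\gcd(a,b)=1$, Theorem \ref{thm:known} does not apply, however
large $b$ is. Theorem \ref{thm:main} gives an Ulrich bundle in every
case, and one of rank $a \cdot n!$ when $b>2a(g-1)+1$.

\medskip

\noindent {\bf Remark 1.1.} The obvious attempt is to put the
homogeneous Ulrich bundle of $(\P^{n-1},\cO(a))$ on each fiber and to
twist by a bundle from $C$. This disposes of $n-1$ of the $n$ vanishing
conditions. The last one can be achieved only if a certain Schur power
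of $\cE$ is semistable. For $a \geq 2$ the attempt therefore fails
whenever $\cE$ is unstable.

\medskip

Our second result extends the theorem of J. Herzog, B. Ulrich and
J. Backelin \cite{HUB} to families over a curve. The divisors need not
be proportional to each other or to the polarization.

\begin{theorem}\label{thm:ci}
Let $X=D_1 \cap \cdots \cap D_c \subset \P_C(\cE)$ be a complete
intersection of positive dimension, where $D_i$ is an ample divisor in
the numerical class of $d_iH+b_if$. Assume that for each $i$, either
\begin{equation*}
d_i \leq 2 \qquad \text{or} \qquad b_i+d_i\mu^-(\cE)>d_i(2g-2).
\end{equation*}
Then for every ample line bundle $L$ on $\P_C(\cE)$ there is an Ulrich
sheaf on $(X,L|_X)$. If $X$ is smooth, there is an Ulrich bundle.
\end{theorem}

\noindent {\bf Remark 1.2.} When $g \leq 1$, the second inequality
follows from the ampleness of $D_i$. So over a rational or elliptic
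curve, Theorem \ref{thm:ci} covers all complete intersections of ample
divisors.

\begin{theorem}\label{thm:grass}
Let $X$ be a Grassmann bundle of a semistable vector bundle on $C$.
Then there is an Ulrich bundle on $(X,L)$ for every ample line bundle
$L$.
\end{theorem}

We push the vanishing conditions down to the base curve and treat them
there by means of slopes, as D. Butler \cite{Butler} did for the
syzygies of ruled varieties. The base may be replaced by any finite
cover, and this lets us assume that $L=aH$ and that $\cE$ is ample.

The main point is that on a curve of large genus, an ample bundle of
rank $n$ is a quotient of a \emph{semistable bundle $\cV$ of degree
zero} and rank $n+1$. Thus $X$ becomes a family of hyperplanes in
$\P_C(\cV)$. The fibers of $\P_C(\cV)$ have dimension $n$, which leaves
room for all $n$ vanishing conditions. The only direct images that
survive are Schur powers of $\cV$. They are semistable of one and the
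same slope, so a single twist removes all of their cohomology. The
construction of $\cV$ uses an idea of A. Landesman and D. Litt
\cite{LL}.

Section 2 collects the facts that we need on slopes, homogeneous
bundles and Ulrich sheaves. The theorems are proved in Section 3, and
Section 4 lists some questions that they leave open.

\section{Preliminary}

\subsection{Notations and Conventions}\label{sub:notation}
\mbox{}

\smallskip
\noindent $(1)$ We work over $\C$. The curve $C$ is smooth, projective
and connected, with canonical bundle $K_C$.

\smallskip
\noindent $(2)$ $\P_C(\cE)$ parametrizes one-dimensional quotients, so
that $\pi_*H=\cE$. We write line bundles on it additively when
convenient, and $\mathfrak{b}f$ denotes the pullback of
$\mathfrak{b} \in \Pic C$.

\smallskip
\noindent $(3)$ A sheaf is \emph{acyclic} if all of its cohomology
groups, including $H^0$, vanish.

\smallskip
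\noindent $(4)$ A \emph{cover} of $C$ is a finite morphism
$\rho : C' \rightarrow C$ from a smooth connected curve. Finitely many
covers are always dominated by a single one. In every degree
$\delta \geq 2$ there are covers of arbitrarily large genus, for
instance cyclic covers with many branch points.

\subsection{Vector bundles on a curve}
We write $\mu^+(\cE)$ and $\mu^-(\cE)$ for the largest and the smallest
slope in the Harder--Narasimhan filtration of $\cE$.

\begin{lemma}\label{lem:slopes}
Let $\cE$ and $\cF$ be vector bundles on $C$.
\begin{enumerate}
\item[$(1)$] $\mu^{\pm}(\cE \otimes \cF)=\mu^{\pm}(\cE)+
\mu^{\pm}(\cF)$. Tensor products and Schur powers of semistable bundles
are semistable.
\item[$(2)$] For a cover $\rho$,
$\mu^{\pm}(\rho^*\cE)=\deg\rho \cdot \mu^{\pm}(\cE)$.
\item[$(3)$] $\cE$ is ample if and only if $\mu^-(\cE)>0$.
\item[$(4)$] If $\mu^-(\cE)>2g-2$, then $H^1(C,\cE)=0$. If
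$\mu^-(\cE)>2g-1$, then $\cE$ is globally generated.
\item[$(5)$] If $\mu^-(\cE)>2g$, then
$S^dH^0(C,\cE) \rightarrow H^0(C,S^d\cE)$ is surjective for all
$d \geq 1$.
\item[$(6)$] If $\cE$ is semistable and $0 \leq \mu(\cE) \leq 2g-2$,
then $h^0(C,\cE) \leq \frac{1}{2}\deg\cE+\rk\cE$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first four statements are standard; see \cite{Butler} and
\cite[\S 6.4]{Lazarsfeld}. Statement $(5)$ follows from
\cite[Theorem 2.1]{Butler}, and $(6)$ is the Clifford theorem
\cite[Theorem 2.1]{BGN}.
\end{proof}

\begin{theorem}[Faltings, \cite{Faltings}; Popa, \cite{Popa}]
\label{thm:faltings}
Let $\cW$ be a semistable bundle of rank $w$ on a curve of genus
$g \geq 2$. Then there is a nonzero vector bundle $\cF$ such that
$\cW \otimes \cF$ is acyclic. If $\deg\cW=0$, then $\cF$ can be chosen
of rank $w^2$.
\end{theorem}

\noindent The existence of $\cF$ is due to Faltings. Popa shows that in
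degree zero any rank $m \geq (w+1)^2/4$ is possible.

\subsection{Base change of ruled varieties}\label{sub:basechange}
Let $L=aH+\mathfrak{b}f$ be an ample line bundle on $\P_C(\cE)$ with
$\deg\mathfrak{b}=b$, and let $\rho : C' \rightarrow C$ be a cover
whose degree is divisible by $a$. Since $\Pic^0C'$ is a divisible
group, $\rho^*\mathfrak{b}=a\mathfrak{b}'$ for some
$\mathfrak{b}' \in \Pic C'$. Put
$\cE'=\rho^*\cE \otimes \mathfrak{b}'$. Then
$\P_{C'}(\cE')=\P_C(\cE) \times_C C'$ is finite and flat over
$\P_C(\cE)$. The pullback of $L$ is $aH'$, where $H'$ is the
tautological line bundle of $\cE'$, and
\begin{equation}\label{eq:slope}
\mu^-(\cE')=\frac{\deg\rho}{a}\bigl(b+a\mu^-(\cE)\bigr)>0.
\end{equation}

\subsection{Homogeneous bundles}\label{sub:bott}
Let $\cV$ be a vector bundle of rank $n+1$ on $C$, let
$p : \P_C(\cV) \rightarrow C$ be the projection, and let $\cR$ be the
kernel of $p^*\cV \rightarrow \cO(1)$. For integers
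$\lambda_1 \geq \cdots \geq \lambda_n$, let $S_\lambda\cR$ be the
corresponding Schur power. Bott's theorem
\cite[Corollary 4.1.9]{Weyman} describes the sheaves
$R^kp_*(S_\lambda\cR(t))$. If $t=\lambda_i-i$ for some $i$, they all
vanish. Otherwise exactly one of them is nonzero, and it is a Schur
power of $\cV$ tensored with a power of $\det\cV$.

For $a \geq 1$ we put
\begin{equation*}
\cS_a=S_\lambda\cR, \qquad \text{where} \quad \lambda_i=-i(a-1).
\end{equation*}
On each fiber this is the homogeneous Ulrich bundle on $(\P^n,\cO(a))$
of \cite[\S 5]{ES}.

\begin{lemma}\label{lem:bott}
Let $a \geq 2$ and $1 \leq j \leq n$.
\begin{enumerate}
\item[$(1)$] $\cS_a$ has rank $a^{n(n-1)/2}$, and
$R^kp_*\cS_a(-ja)=0$ for all $k$.
\item[$(2)$] Exactly one of the sheaves $R^kp_*\cS_a(1-ja)$ is nonzero.
It is a vector bundle $\cW_j$ of rank at most $a^{(n-1)(n+2)/2}$.
\item[$(3)$] If $\cV$ is semistable of degree zero, then so is $\cW_j$.
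\end{enumerate}
\end{lemma}

\begin{proof}
We have $\lambda_i-i=-ia$. So everything except the bound in $(2)$
follows from Weyl's dimension formula, Bott's theorem and Lemma
\ref{lem:slopes}.$(1)$. By $(1)$, the Hilbert polynomial of $\cS_a$ on
a fiber is $\frac{\rk\cS_a}{n!}\prod_{i=1}^n(t+ia)$. Hence
\begin{equation*}
\frac{\rk\cW_j}{\rk\cS_a}
=\frac{1}{n!}\prod_{i \neq j}|(i-j)a+1|
\leq a^{n-1}\frac{(j-1)!\,(n-j+1)!}{n!} \leq a^{n-1}. \qedhere
\end{equation*}
\end{proof}

\subsection{Ulrich sheaves and finite morphisms}
We call a sheaf on an $n$-dimensional scheme \emph{Cohen--Macaulay} if
it has depth $n$ at every closed point of its support. On a smooth
variety such a sheaf is locally free. The following facts come from
\cite{ES} and \cite{Beauville}. We recall the proofs because our line
bundles need not be very ample.

\begin{lemma}\label{lem:finite}
Let $A$ be an ample line bundle on a projective scheme $X$ of dimension
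$n$.
\begin{enumerate}
\item[$(1)$] Let $\sigma : X' \rightarrow X$ be finite and surjective.
If $\cU$ is an Ulrich sheaf on $(X',\sigma^*A)$, then $\sigma_*\cU$ is
an Ulrich sheaf on $(X,A)$. If $\cU$ is Cohen--Macaulay, so is
$\sigma_*\cU$.
\item[$(2)$] Suppose that $A$ is globally generated and that $\cU$ is
an Ulrich sheaf on $(X,A)$. Then for every $a \geq 1$, the tensor
product of $\cU$ with some vector bundle of rank $n!$ is a
Cohen--Macaulay Ulrich sheaf on $(X,A^a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ follows from the projection formula, since finite direct images
preserve cohomology and depth.

$(2)$ A general choice of $n+1$ sections of $A$ defines a finite
morphism $\varphi : X \rightarrow \P^n$. The sheaf $\varphi_*\cU$ is
Ulrich on $(\P^n,\cO(1))$, hence a trivial bundle by
\cite[Proposition 2.1]{ES}. In particular $\cU$ is Cohen--Macaulay.
There is an Ulrich bundle $\cS$ of rank $n!$ on $(\P^n,\cO(a))$, namely
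the direct image of $\cO(a-1,2a-1,\ldots,na-1)$ under the quotient map
$(\P^1)^n \rightarrow \P^n$. Now
$\varphi_*(\cU \otimes \varphi^*\cS)$ is a direct sum of copies of
$\cS$, so $\cU \otimes \varphi^*\cS$ is Ulrich on $(X,A^a)$.
\end{proof}

\section{Main Theorems}

\noindent We begin with the construction of the semistable bundle
$\cV$. Lemma \ref{lem:generic} is a variant of an estimate of Landesman
and Litt \cite{LL}. They played it against the Harder--Narasimhan
filtration of an isomonodromic deformation, and we use it in the same
way for a family of extensions.

\begin{lemma}\label{lem:generic}
Let $\cP$ be a vector bundle on $C$ with $\mu^-(\cP)>0$ and
$1 \leq \rk\cP \leq g$. Then the global sections of $\cP \otimes K_C$
generate it at the generic point of $C$.
\end{lemma}

\begin{proof}
Let $\cP_1 \subset \cP$ be the part of the Harder--Narasimhan
filtration with slopes greater than $1$. By Lemma
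\ref{lem:slopes}.$(4)$, $\cP_1 \otimes K_C$ is globally generated and
has no $H^1$. So we may replace $\cP$ by $\cP/\cP_1$ and assume that
$\cP \neq 0$ and $\mu^+(\cP) \leq 1$.

Let $\cG \subset \cP \otimes K_C$ be the subsheaf generated by the
global sections. Its Harder--Narasimhan factors have slope at most
$2g-1$. A semistable bundle of such a slope and of rank $s$ has at most
$gs$ independent sections. This follows from Lemma
\ref{lem:slopes}.$(6)$ if the slope is at most $2g-2$, and from
Riemann--Roch otherwise. Therefore
\begin{equation*}
g\rk\cG \geq h^0(C,\cG)=h^0(C,\cP \otimes K_C)
=\deg\cP+(g-1)\rk\cP>(g-1)\rk\cP.
\end{equation*}
Thus $\rk\cP-\rk\cG<\frac{1}{g}\rk\cP \leq 1$, and the two ranks are
equal.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $\cE$ be an ample vector bundle of rank $r$ on $C$, and let
$\cA \subset \cE$ be either zero or a subbundle with
$\mu^+(\cA) \leq 0$. If $g \geq r^2$, then there is an exact sequence
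\begin{equation*}
0 \rightarrow N \rightarrow \cV \rightarrow \cE \rightarrow 0
\end{equation*}
such that $N$ is a line bundle, $\cV$ is semistable of degree zero, and
the inclusion $\cA \rightarrow \cE$ lifts to $\cV$.
\end{lemma}

\begin{proof}
Put $N=(\det\cE)^{-1}$ and $T=\Ext^1(\cE/\cA,N)$. Pull back the
universal extension along $\cE \rightarrow \cE/\cA$. We obtain a family
of extensions $\cV_t$ of $\cE$ by $N$, parametrized by the affine space
$T$. Each has degree zero and splits over $\cA$. Suppose that none of
them is semistable.

Over a dense open subset of $T$, the Harder--Narasimhan filtrations of
the $\cV_t$ form a filtration of the family by subbundles
\cite[Theorem 2.3.2]{HL}. Fix $t$ in this subset and write $\cV=\cV_t$.
Let $\cF \subset \cV$ be the part of the filtration with positive
slopes, and let $\cQ=\cV/\cF$. Both bundles are nonzero, and
$\mu^+(\cQ) \leq 0<\mu^-(\cF)$. We claim that
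\begin{enumerate}
\item[$(i)$] the map $\alpha : N \rightarrow \cQ$ is nonzero;
\item[$(ii)$] the map $\beta : \cF \rightarrow \cE/\cA$ is nonzero;
\item[$(iii)$] $(\beta \otimes 1) \circ \psi \circ \alpha=0$ for every
$\psi \in \Hom(\cQ,\cF \otimes K_C)$.
\end{enumerate}

If $\alpha=0$, then $\cQ$ is a quotient of the ample bundle $\cE$,
which is impossible. This proves $(i)$. As $N$ has rank one, it follows
that $N \cap \cF=0$, so that $\cF$ injects into $\cE$. Its image cannot
lie in $\cA$, because $\Hom(\cF,\cA)=0$ for reasons of slope. This
proves $(ii)$.

For $(iii)$, let $e \in T$ be a tangent vector at $t$. Its
Kodaira--Spencer class in $\Ext^1(\cV,\cV)$ is the composite of $e$
with $\cV \rightarrow \cE/\cA$ and $N \rightarrow \cV$. The subbundle
$\cF$ extends to the corresponding first order deformation, so this
class has image zero in $\Ext^1(\cF,\cQ)$. In other words, the map
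\begin{equation*}
\Ext^1(\cE/\cA,N) \rightarrow \Ext^1(\cF,\cQ), \qquad
e \mapsto \alpha \circ e \circ \beta,
\end{equation*}
vanishes. Its Serre dual is the map
$\psi \mapsto (\beta \otimes 1) \circ \psi \circ \alpha$, which gives
$(iii)$.

Now put $\cP=\cQ^{\vee} \otimes \cF$. By $(i)$ and $(ii)$, the map
\begin{equation*}
\alpha^{\vee} \otimes \beta \otimes 1 : \cP \otimes K_C \rightarrow
N^{-1} \otimes (\cE/\cA) \otimes K_C
\end{equation*}
is nonzero at the generic point. By $(iii)$ it kills every global
section. But $\mu^-(\cP)=\mu^-(\cF)-\mu^+(\cQ)>0$ and
$\rk\cP \leq r^2 \leq g$. This contradicts Lemma \ref{lem:generic}.
\end{proof}

\noindent {\bf Proof of Theorem \ref{thm:main}.} Suppose first that
$a=1$, and let $\eta$ be a line bundle of degree $g-1$ on $C$ without
sections. For $2 \leq j \leq n$ all direct images of $L^{1-j}$ on $C$
vanish, and $\pi^*\eta$ is acyclic. So $L \otimes \pi^*\eta$ is an
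Ulrich line bundle; this is Theorem \ref{thm:known}.$(1)$. From now on
let $a \geq 2$.

\smallskip
$(1)$ Choose a cover $C' \rightarrow C$ of degree $a$ and genus at
least $n^2$. By \S\ref{sub:basechange} there are an ample bundle $\cE'$
on $C'$ and a finite flat morphism
$\sigma : X'=\P_{C'}(\cE') \rightarrow X$ of degree $a$ such that
$\sigma^*L=aH'$. Lemma \ref{lem:extension}, with $\cA=0$, gives an
exact sequence
\begin{equation*}
0 \rightarrow N \rightarrow \cV \rightarrow \cE' \rightarrow 0
\end{equation*}
with $\cV$ semistable of degree zero and rank $n+1$. Let
$p : \P_{C'}(\cV) \rightarrow C'$ be the projection. Then $X'$ is the
divisor in $\P_{C'}(\cV)$ on which $p^*N \rightarrow \cO(1)$ vanishes.
Its ideal sheaf is $p^*N(-1)$, and $\cO(1)|_{X'}=H'$.

Let $\cS_a$ and $\cW_1,\ldots,\cW_n$ be as in Lemma \ref{lem:bott}. The
bundle $\cW=\cW_1 \oplus \cdots \oplus \cW_n$ is semistable of degree
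zero. By Theorem \ref{thm:faltings} there is a bundle $\cF$ of rank
$(\rk\cW)^2$ on $C'$ such that every $\cW_j \otimes \cF$ is acyclic.
Define
\begin{equation*}
\cU=\bigl(\cS_a(1) \otimes p^*\cF\bigr)|_{X'}.
\end{equation*}
For $1 \leq j \leq n$ we have the exact sequence
\begin{equation*}
0 \rightarrow \cS_a(-ja) \otimes p^*(N \otimes \cF) \rightarrow
\cS_a(1-ja) \otimes p^*\cF \rightarrow \cU(-jaH') \rightarrow 0.
\end{equation*}
All direct images of the first term on $C'$ vanish by Lemma
\ref{lem:bott}.$(1)$. The only nonzero direct image of the second term
is $\cW_j \otimes \cF$. So both terms are acyclic, and so is the third.
Hence $\cU$ is an Ulrich bundle on $(X',\sigma^*L)$.

By Lemma \ref{lem:finite}.$(1)$, $\sigma_*\cU$ is an Ulrich bundle on
$(X,L)$. Its rank is
\begin{equation*}
a \cdot \rk\cS_a \cdot (\rk\cW)^2 \leq
n^2a^{1+n(n-1)/2+(n-1)(n+2)}=n^2a^{(3n^2+n-2)/2}.
\end{equation*}
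This is at most $a^{2n^2}$, because $n^2 \leq 2^{(n^2-n+2)/2}$.

\smallskip
$(2)$ This time choose a cover $C' \rightarrow C$ of degree $a$ which
is \'etale if $g \geq 1$, and has $C'=\P^1$ if $g=0$. Let $g'$ be its
genus, and let $\cE'$, $X'$ and $\sigma$ be as in
\S\ref{sub:basechange}. By \eqref{eq:slope} and the hypothesis,
\begin{equation*}
\mu^-(\cE')=b+a\mu^-(\cE)>2g'-1.
\end{equation*}
So $H'$ is ample and globally generated. By the case $a=1$ there is an
Ulrich line bundle on $(X',H')$. Lemma \ref{lem:finite}.$(2)$ gives an
Ulrich bundle of rank $n!$ on $(X',aH')$, and its direct image on $X$
has rank $a \cdot n!$. \qed

\medskip

\noindent {\bf Proof of Corollary \ref{cor:consequences}.} Each
statement holds for every embedded variety that carries an Ulrich
sheaf. See \cite[Proposition 2.1]{ES} for $(1)$,
\cite[Theorem 0.3]{ES} for $(2)$, and \cite[Theorem 4.2]{ES2} for
$(3)$. \qed

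\medskip

We turn to subvarieties of $\P_C(\cE)$, where we no longer keep track
of the rank. The next lemma is probably known to experts. We deduce it
from Lemma \ref{lem:extension}.

\begin{lemma}\label{lem:generated}
If $\cE$ is an ample vector bundle on $C$, then $\rho^*\cE$ is globally
generated for some cover $\rho$.
\end{lemma}

\begin{proof}
First let $M$ be an ample line bundle. For large $k$, the bundle $M^k$
is generated by two sections $s_0$ and $s_1$. On a suitable cover they
have $k$-th roots in $H^0(\rho^*M)$, and these roots generate
$\rho^*M$.

In general, after a cover we may assume that $\mu^-(\cE)>1$ and
$g \geq (\rk\cE)^2$. Applying Lemma \ref{lem:extension} to $\cE(-x)$
for a point $x \in C$, we see that $\cE$ is a quotient of a semistable
bundle of slope $1$. So we may assume that $\cE$ itself is semistable
of slope $1$ and of rank $r \geq 2$.

The variety $Y=\P_C(\cE^{\vee})$ parametrizes the lines in the fibers
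of $\cE$. If $\xi$ is its tautological line bundle, then $\xi^{-1}$ is
a subbundle of the pullback of $\cE$. Fix a rational number $t$ with
$1<t<\frac{r}{r-1}$. The class $\xi+tf$ is ample, and
\begin{equation*}
\xi \cdot (\xi+tf)^{r-1}=-r+(r-1)t<0.
\end{equation*}
Let $\Gamma$ be a general complete intersection of $r-1$ divisors in a
very ample multiple of $\xi+tf$. Then $\Gamma$ is a cover of $C$ on
which $\xi^{-1}$ is ample. It can be chosen disjoint from any given
closed subset of codimension two in $Y$.

The hyperplanes in the fibers of $Y \rightarrow C$ have codimension two
in $Y$, and they are parametrized by the $r$-dimensional variety
$\P_C(\cE)$. Those which meet $\Gamma$ form a closed subset
$Z(\Gamma)$, and we can make $Z(\Gamma)$ avoid any given finite set. So
we can choose $\Gamma_1,\ldots,\Gamma_{r+1}$ successively, lowering the
dimension of $Z(\Gamma_1) \cap \cdots \cap Z(\Gamma_i)$ at each step
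until it is empty. Then no hyperplane in a fiber meets all of the
$\Gamma_i$.

Let $\rho$ be a cover that dominates every $\Gamma_i$. The curves
$\Gamma_i$ define ample line subbundles $M_i \subset \rho^*\cE$, and by
our choice these span every fiber of $\rho^*\cE$. By the first
paragraph, all $M_i$ become globally generated on a further cover.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $X \subset \P_C(\cE)$ be a closed subscheme of dimension $n$.
Suppose that there is a coherent sheaf $\cG$ on $X$ such that
\begin{enumerate}
\item[$(i)$] $R^k\pi_*\cG(-jH)=0$ for all $k$ and $1 \leq j \leq n-1$;
\item[$(ii)$] $\cW=\pi_*\cG$ is a nonzero semistable vector bundle, and
$R^k\pi_*\cG=0$ for $k>0$.
\end{enumerate}
Then for every ample line bundle $L$ on $\P_C(\cE)$, there is a
Cohen--Macaulay Ulrich sheaf on $(X,L|_X)$.
\end{lemma}

\begin{proof}
The hypotheses pass to any cover of $C$, by flat base change and Lemma
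\ref{lem:slopes}.$(2)$. They are unaffected if $\cE$ is twisted by a
line bundle. The conclusion descends from a cover by Lemma
\ref{lem:finite}.$(1)$. So by \S\ref{sub:basechange} and Lemma
\ref{lem:generated}, we may assume that $g \geq 2$, that $L=aH$, and
that $H$ is ample and globally generated.

By Theorem \ref{thm:faltings}, choose $\cF \neq 0$ such that
$\cW \otimes \cF$ is acyclic. Then $\cG(H) \otimes \pi^*\cF$ is an
Ulrich sheaf on $(X,H|_X)$ by $(i)$ and $(ii)$. Now apply Lemma
\ref{lem:finite}.$(2)$.
\end{proof}

For complete intersections, the sheaf $\cG$ comes from matrix
factorizations, as in \cite{BH} and \cite{HUB}. We have to arrange that
the matrices act on a semistable bundle.

\begin{lemma}\label{lem:root}
Let $D \subset \P_C(\cE)$ be an effective ample divisor in the
numerical class of $dH+bf$. Assume that $d \leq 2$ or that
$b+d\mu^-(\cE)>d(2g-2)$. Then, after passing to a cover of $C$, there
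are
\begin{enumerate}
\item[$(i)$] a line bundle $A$ of degree one on the fibers and a
section $s$ of $A^d$ with divisor $D$;
\item[$(ii)$] a nonzero semistable bundle $\cW$ on $C$ and a map
$\varphi : \pi^*\cW \rightarrow \pi^*\cW \otimes A$ such that
$\varphi^d=s \cdot \mathrm{id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a cover $C'$ of large degree $\delta$ divisible by $d$, which is
\'etale if $g \geq 1$ and has $C'=\P^1$ if $g=0$. By
\S\ref{sub:basechange}, the pullback of $D$ is defined by a section
$s \in H^0(C',S^d\cE')$, where $\cE'$ is ample and
\begin{equation*}
\mu^-(\cE')=\frac{\delta}{d}\bigl(b+d\mu^-(\cE)\bigr).
\end{equation*}
We take $A=H'$. If $d=1$, put $\cW=\cO_{C'}$ and $\varphi=s$.

Suppose next that $b+d\mu^-(\cE)>d(2g-2)$. The genus $g'$ of $C'$
satisfies $2g' \leq \delta\max\{2g-2,0\}+2$. As $\delta$ is large,
$\mu^-(\cE')>2g'$. By Lemma \ref{lem:slopes}.$(5)$ we can write
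\begin{equation*}
s=\ell_1^d+\cdots+\ell_m^d \qquad \text{with} \quad
\ell_k \in H^0(C',\cE').
\end{equation*}
Let $\zeta$ be a primitive $d$-th root of unity. Let $W$ be the algebra
of dimension $d^m$ with generators $e_1,\ldots,e_m$ and relations
$e_k^d=1$ and $e_ke_l=\zeta e_le_k$ for $k<l$. The quantum binomial
theorem gives $(\sum\ell_ke_k)^d=\sum\ell_k^d$. So we take
$\cW=W \otimes \cO_{C'}$, and let $\varphi$ be left multiplication by
$\sum\ell_ke_k$.

Finally let $d=2$. View $s$ as a symmetric map
$u : \cE'^{\vee} \rightarrow \cE'$. Embed $\cE'^{\vee}$ as a subbundle
of $M^{\oplus m}$ for some ample line bundle $M$. Together with $u$,
this makes $\cA=\cE'^{\vee}$ a subbundle of the ample bundle
$\cE' \oplus M^{\oplus m}$, and $\mu^+(\cA)<0$. Pull these data back to
a cover of large genus and apply Lemma \ref{lem:extension}. We find
that $u$ factors as
\begin{equation*}
\cE'^{\vee} \rightarrow \cV \rightarrow \cE'
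\end{equation*}
with $\cV$ semistable of degree zero. The two maps give sections $v$ of
$\pi^*\cV \otimes A$ and $v'$ of $\pi^*\cV^{\vee} \otimes A$ whose
pairing is $s$. The bundle $\cW=\bigoplus_k\wedge^k\cV$ is semistable
of degree zero. Let $\varphi$ be the sum of exterior multiplication by
$v$ and contraction with $v'$. Then $\varphi^2=s \cdot \mathrm{id}$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{thm:ci}.} Put $r=\rk\cE$, so that
$n=\dim X=r-c$. We construct a Cohen--Macaulay Ulrich sheaf, which
proves both assertions. By Lemma \ref{lem:finite}.$(1)$ we may pass to
a cover of $C$. The conclusion of Lemma \ref{lem:root} persists on
further covers. So we may assume that it holds for all $D_i$ at once,
with data $A_i$, $s_i$, $\cW_i$ and $\varphi_i$.

Let $\mathcal{K}_{\bullet}$ be the tensor product of the $c$ complexes
\begin{equation*}
\varphi_i : \pi^*\cW_i \otimes A_i^{-1} \rightarrow \pi^*\cW_i.
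\end{equation*}
The map $\varphi_i$ is an isomorphism outside $D_i$. So
$\mathcal{K}_{\bullet}$ is a complex of vector bundles of length $c$ on
the smooth variety $\P_C(\cE)$, and it is exact outside a subset of
codimension $c$. By the acyclicity lemma of Peskine and Szpiro, it is a
resolution of
\begin{equation*}
\cG=\operatorname{Coker}\varphi_1 \otimes \cdots \otimes
\operatorname{Coker}\varphi_c.
\end{equation*}
Since $\varphi_i^{d_i}=s_i \cdot \mathrm{id}$, each $s_i$ annihilates
$\cG$. Thus $\cG$ is a sheaf on $X$.

The term $\mathcal{K}_k$ is the twist by $-kH$ of a bundle pulled back
from $C$, and $\mathcal{K}_0=\pi^*\cW$, where
$\cW=\cW_1 \otimes \cdots \otimes \cW_c$ is semistable. For
$0 \leq k \leq c$ and $0 \leq j \leq n-1$ we have $k+j \leq r-1$. Hence
all direct images of $\mathcal{K}_k(-jH)$ vanish unless $k=j=0$. It
follows that $\cG$ satisfies the hypotheses of Lemma
\ref{lem:criterion}, with $\pi_*\cG=\cW$. \qed

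\medskip

\noindent {\bf Proof of Theorem \ref{thm:grass}.} Let $X$ be the bundle
of rank $k$ quotients of a semistable bundle $\cE$, where
$0<k<\rk\cE$, and put $n=\dim X$. Embed $X$ in $\P_C(\wedge^k\cE)$, and
let $H$ be the Pl\"ucker line bundle. Then $L$ is the restriction of a
line bundle in a numerical class $aH+bf$ with $a \geq 1$.

We check that this line bundle is ample on $\P_C(\wedge^k\cE)$. After a
cover and a twist we may assume that $\deg\cE=0$. On $X$ the
intersection number $H^n$ is a universal multiple of $\deg\cE$, so it
vanishes. Hence $0<L^n=na^{n-1}b\,(H^{n-1} \cdot f)$, and $b>0$. Since
$\mu^-(\wedge^k\cE)=0$, this is the required ampleness.

By \cite{CM}, the Grassmannian in its Pl\"ucker embedding has an Ulrich
bundle which is a tensor product of Schur powers of the two
tautological bundles. Form the same product on $X$, and let $\cG$ be
its twist by $-H$. The fibers have dimension $n-1$, so $\cG$ satisfies
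condition $(i)$ of Lemma \ref{lem:criterion}. On each fiber $\cG$ has
nonzero sections and no higher cohomology. By Bott's theorem,
$\pi_*\cG$ is a Schur power of $\cE$ tensored with a power of
$\det\cE$, and so it is semistable. Thus $(ii)$ also holds, and Lemma
\ref{lem:criterion} applies. \qed

\section{Open questions}

\noindent The results above concern existence, and we have made no
attempt to find the smallest ranks. We close with three questions that
our method does not answer.

\subsection{The rank}
The ranks in Theorem \ref{thm:main} grow with $a$. On the other hand,
$(\P^n,\cO(a))$ has an Ulrich bundle of rank $n!$ for every $a$, and
the bundles of \cite{ACM} on ruled surfaces have rank two.

\medskip
\noindent {\bf Question 1.} Does every polarized ruled variety of
dimension $n$ over a curve carry an Ulrich bundle whose rank is bounded
in terms of $n$ alone?

\subsection{Complete intersections}
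The inequality in Theorem \ref{thm:ci} is used only in Lemma
\ref{lem:root}, to write an equation as a sum of powers of global
linear forms. For quadrics we avoided it by using the exterior algebra
of a semistable bundle. We do not know a substitute in higher degree.

\medskip
\noindent {\bf Question 2.} Does Theorem \ref{thm:ci} hold for all
complete intersections of ample divisors when $g \geq 2$?

\subsection{Other fibers}
In the proof of Theorem \ref{thm:main} it matters that $\P_C(\cE)$ is a
divisor in $\P_C(\cV)$. For the bundles of rank $k$ quotients the
codimension is $k$, and the Koszul complex has more terms. For this
reason Theorem \ref{thm:grass} is limited to semistable bundles.

\medskip
\noindent {\bf Question 3.} Do the Grassmann bundles and the flag
bundles of an arbitrary vector bundle on a curve carry Ulrich bundles
for every polarization?

\end{document}
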